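\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RCA}{\mathsf{RCA_0}}
\newcommand{\RAN}{(\mathsf{2\text{-}RAN})}
\newcommand{\ax}[2]{(\mathsf{#1}_{#2})}
\newcommand{\DCT}{(\mathsf{DCT'})}
\newcommand{\WPHP}{(\mathsf{WPHP})}
\newcommand{\GPHP}{(\mathsf{GPHP})}
\newcommand{\IS}{\mathsf{I}\Sigma_1}
\newcommand{\BS}[1]{\mathsf{B}\Sigma_{#1}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\df}{\mathrm{df}}
\newcommand{\rs}{{\upharpoonright}}

\title[Convergence theorems and 2-randomness]{Convergence theorems, pigeonhole principles, and the first-order consequences of 2-randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Avigad, Dean, and Rute showed that, over $\RCA$, the dominated convergence theorem is equivalent to the existence of 2-randoms together with $\Sigma_2$ collection. We show that for every $\delta<1$, dominated convergence with relative error $\delta$ is equivalent to the existence of 2-randoms together with the $\Sigma_2$ pigeonhole principle with the same relative error. The existence of 2-randoms alone is equivalent to the infinite case of Fatou's lemma, and we determine its first-order consequences. They are axiomatized by a scheme about incompressible strings, and by no set of sentences of bounded quantifier complexity. They are also incomparable with the generalized pigeonhole principle for $\Sigma_2$ formulas, which answers a question of Wang.
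\end{abstract}

\maketitle

\section{Introduction}

Let $(f_n)$ be a sequence of integrable functions on a probability space, tending almost everywhere to an integrable function $f$. If $|f_n-f|\le g$ for a single integrable $g$, the dominated convergence theorem tells us that $\int|f_n-f|$ tends to $0$. One can ask for less. For $0\le\delta<1$, let $\ax{DCT}{\delta}$ be the assertion that under these hypotheses
\[
 \limsup_n\int|f_n-f|\le\delta\int g .
\]
In second-order arithmetic, $\ax{DCT}{0}$ is a restatement of the principle $\DCT$ of Avigad, Dean, and Rute \cite{adr}. They proved that over $\RCA$ it is equivalent to the conjunction of $\Sigma_2$ collection, $\BS2$, and the principle $\RAN$, which says that there is a 2-random relative to every set.

Later work has concentrated on how much of the first conjunct is contained in the second. Conidis and Slaman \cite{cs} showed that $\RAN$ is $\Pi^1_1$-conservative over $\RCA+\BS2$. They also showed that it implies the $\Sigma_2$ cardinality scheme, which is not provable in $\IS$. Slaman showed that $\RAN$ does not imply $\BS2$; see Haken \cite{haken}. Belanger, Chong, Wang, Wong, and Yang \cite{bcwwy} lowered the upper bound to the weak pigeonhole principle $\WPHP$, which forbids $\Sigma_2$ injections from $2a$ to $a$ for $a>0$. Wang \cite{wang} proved that strictly between the two bounds lies Kaye's generalized pigeonhole principle for $\Sigma_2$ formulas, $\GPHP$: for every $a$ there is a $b$ with no $\Sigma_2$ injection from $b$ to $a$. He asked how it compares with $\RAN$ \cite[Problem 13]{problems}. These results leave open the problem, going back to \cite{cs}, of identifying the first-order consequences of $\RAN$.

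Our first result extends the theorem of \cite{adr} to the whole range of $\delta$. Let $\ax{PHP}{\delta}$ say that if there is a $\Sigma^0_2$-definable injection from $b$ to $a$, then $a\ge(1-\delta)b$. By Dimitracopoulos and Paris \cite{dp}, $\ax{PHP}{0}$ is equivalent to $\BS2$. We show that $\RCA$ proves
\[
 \ax{DCT}{\delta}\;\leftrightarrow\;\RAN\wedge\ax{PHP}{\delta},
\]
with $\delta\in[0,1)$ a free rational variable, so that nonstandard values are included. At the end of this scale, $\RAN$ is itself a convergence theorem. It is equivalent to the statement that if nonnegative functions tend to infinity almost everywhere, then their integrals tend to infinity.

We then solve the problem of the first-order consequences. Let $\ax{INC}{m}$ say that for some $c$,
\[
 \forall n_1\,\exists\sigma_1\;\forall n_2\,\exists\sigma_2\supseteq\sigma_1\;\cdots\;\forall n_m\,\exists\sigma_m\supseteq\sigma_{m-1}\;
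 \bigwedge_{i=1}^m\bigl(|\sigma_i|\ge n_i\wedge \mathrm C(\sigma_i)\ge|\sigma_i|-c\bigr),
\]
where the $\sigma_i$ are binary strings and $\mathrm C$ is plain Kolmogorov complexity. We show that the first-order consequences of $\RCA+\RAN$ are axiomatized by $\IS$ and the sentences $\ax{INC}{m}$. These sentences form a strict hierarchy, and no set of sentences of bounded quantifier complexity axiomatizes the same theory. In particular, no single pigeonhole principle can do so. Finally, we answer Wang's question in both directions: $\RAN$ does not imply $\GPHP$, and $\GPHP$ does not imply $\ax{INC}{2}$. It follows that the conjunct $\ax{PHP}{\delta}$ above cannot be dropped for any $\delta<1$.

The reader is expected to know the basics of reverse mathematics \cite{simpson} and of models of arithmetic \cite{kaye}. Measure theory is formalized as in \cite{adr,simpson,yu}.

Section~\ref{clopen:sec} describes 2-randomness and $\Sigma_2$ injections in a common language, and Section~\ref{conv:sec} uses it to analyze the convergence theorems. Section~\ref{ax:sec} gives the axiomatization. Section~\ref{sep:sec} contains the main construction, a forcing that produces models in which incompressible strings can be extended only a prescribed number of times. Section~\ref{gphp:sec} deals with $\GPHP$.

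Several ingredients come from earlier work. The characterization of 2-randomness by plain complexity is due to Miller \cite{miller} and to Nies, Stephan, and Terwijn \cite{nst}, and Nies and Shafer \cite{ns} proved it in $\RCA$. Its connection with Fatou's lemma was pointed out by Bienvenu, Muchnik, Shen, and Vereshchagin \cite{bmsv}. Our use of the columns of a random set in Section~\ref{conv:sec} refines an argument of Slaman presented in \cite{adr}. Our models are limits of coded ultrapowers, which go back to Paris \cite{paris} and were applied to pigeonhole principles in \cite{bcwwy,wang}. The retagging argument is modeled on Steel \cite{steel}, and Lemma~\ref{hash} is in the spirit of the leftover hash lemma \cite{ill}.

\section{Clopen sets and 2-randomness}
\label{clopen:sec}

Throughout this section we work in $\RCA$. Write $\mu$ for the coin-flipping measure on $2^\omega$, $Y_i$ for the $i$th column of a set $Y$, and $\#E$ for the size of a finite set $E$. A clopen set is coded by a set of strings of a common length, its \emph{depth}.

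As in \cite{adr}, a $\Pi^0_2$ set is presented as a decreasing intersection $\bigcap_iG_i$ of open sets. It has measure at least $r$ if $\mu(G_i)>r-\varepsilon$ for all $i$ and all $\varepsilon>0$, and in that case its complement has measure at most $1-r$. A set $Y$ is \emph{2-random relative to $X$} if, for every $X$-computable sequence of $\Sigma^0_2$ sets $A_k$ of measure at most $2^{-k}$, there is a $k$ with $Y\notin A_k$.

Say that a sequence of sets $(C_s)$ \emph{traps} a point if the point belongs to $C_s$ for all sufficiently large $s$. A \emph{clopen test} is a double sequence $(C_{k,s})$ of clopen sets with $\mu(C_{k,s})\le2^{-k}$. A set $Y$ \emph{passes} the test if for some $k$ the row $(C_{k,s})_s$ does not trap $Y$.

\begin{proposition}\label{trap}
$\RCA$ proves the following.
\begin{enumerate}
\item The points trapped by a sequence of clopen sets of measure at most $r$ form a $\Sigma^0_2$ set of measure at most $r$.
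\item From a $\Sigma^0_2$ set $A$ of measure at most $r$ and a rational $r'>r$, one can compute a sequence of clopen sets of measure at most $r'$ that traps every element of $A$.
\item There is a clopen test $(U^X_{k,s})$, with $U^X_{k,s}$ computed from $k$, $s$, and $X\rs s$, such that $Y$ is 2-random relative to $X$ if and only if it passes this test, if and only if it passes every $X$-computable clopen test.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), the complement is $\bigcap_i\bigcup_{s\ge i}(2^\omega\setminus C_s)$. For (2), let $\bigcap_sG_s$ be the complement of $A$. Search for a clopen subset of $G_s$ of measure greater than $1-r'$, and let $C_s$ be its complement.

By (1) and (2), $Y$ is 2-random relative to $X$ just in case it passes every $X$-computable clopen test. Let $C^e_{k,s}$ be $\Phi^X_e(k,j)$ for the largest $j\le s$ such that this computation halts within $s$ steps with a clopen set of measure at most $2^{-k}$. If there is no such $j$, let it be empty. If $\Phi_e^X$ is a clopen test, every point trapped by its $k$th row is trapped by $(C^e_{k,s})_s$. So we can take $U^X_{k,s}=\bigcup_{e\le s}C^e_{k+e+1,s}$.
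\end{proof}

The next proposition is a variant of the characterizations of $\Sigma_2$ injections in \cite[Section 2]{bcwwy} and \cite[Section 3]{wang}.

\begin{proposition}\label{inj}
$\RCA$ proves that there is a $\Sigma^0_2$-definable injection from $b$ to $a$ if and only if some sequence $(S_s)$ of finite sets, each of size at most $a$, traps every $x<b$.
\end{proposition}

\begin{proof}
Let $f$ be an injection whose graph is defined by $\exists u\,\forall v\,\theta(x,y,u,v)$, with $\theta$ bounded. For each $y<a$, find the least pair $\langle x,u\rangle\le s$ with $x<b$ and $\forall v\le s\;\theta(x,y,u,v)$, if there is one, and put $x$ into $S_s$. Suppose $f(x)=y$. The least pair $\langle x',u\rangle$ with $x'<b$ and $\forall v\,\theta(x',y,u,v)$ has $x'=x$. By $\BS1$, all smaller pairs are refuted by some stage, so $x$ is trapped.

Conversely, given $(S_s)$, let $m(x)$ be the least pair $\langle x,s\rangle$ such that $x\in S_t$ for all $t\ge s$. The set $P_x=\{x'<b: m(x')<m(x)\}$ is $\Pi^0_1$-definable from $m(x)$, and so it has a code. Since $P_x\cup\{x\}\subseteq S_{m(x)}$, we have $\#P_x<a$. The map $x\mapsto\#P_x$ is injective. Its graph is $\Sigma^0_2$, because by $\BS1$ the statement ``$m=m(x)$ and $P=P_x$'' is a conjunction of $\Sigma^0_1$ and $\Pi^0_1$ formulas.
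\end{proof}

A string $\sigma$ is \emph{$c$-incompressible} relative to $X$ if $\mathrm C^X(\sigma)\ge|\sigma|-c$. This is a $\Pi^0_1$ property, and it fails for at most a fraction $2^{-c}$ of the strings of any given length. The following is proved in \cite[Section 3]{ns}.

\begin{theorem}[Nies and Shafer]\label{ns:thm}
$\RCA$ proves that $Y$ is 2-random relative to $X$ if and only if, for some $c$, infinitely many initial segments of $Y$ are $c$-incompressible relative to $X$.
\end{theorem}

We will need the easier direction for sets $Y$ lying outside the model, so we restate its proof in a form that mentions only strings.

\begin{proposition}\label{compress}
$\RCA$ proves that for every $X$-computable clopen test $(C_{k,s})$ and every $c$, there is a $k$ with the following property. For each $s_0$ there is an $n_0$ such that, whenever $|\sigma|\ge n_0$ and $\sigma$ is $c$-incompressible relative to $X$, the set $[\sigma]$ is disjoint from $C_{k,s}$ for some $s\ge s_0$.
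\end{proposition}

\begin{proof}
Let $s(k,n)$ be the largest $s\le n$, if any, for which $C_{k,s}$ has depth at most $n$. At most $2^{n-k}$ strings $\sigma$ of length $n$ satisfy $[\sigma]\subseteq C_{k,s(k,n)}$. Consider the machine that on input $0^j1u$ sets $k=2j$ and $n=|u|+k$, and returns the $u$th of these strings. It shows that for some constant $c_0$ they all have complexity at most $n-j+1+c_0$.

Take $j=c+c_0+2$ and $k=2j$. Given $s_0$, let $n_0$ exceed $k$, $s_0$, and the depth of $C_{k,s_0}$. If $\sigma$ is $c$-incompressible of length $n\ge n_0$, then $s(k,n)\ge s_0$ and $[\sigma]$ is not contained in $C_{k,s(k,n)}$. Hence the two sets are disjoint.
\end{proof}

\section{Convergence theorems and pigeonhole principles}
\label{conv:sec}

Let $\mathcal X$ range over compact metric spaces equipped with a probability measure $\nu$, given as a positive linear functional on $C(\mathcal X)$. Elements of $C(\mathcal X)$ come with moduli of uniform continuity. An element $g$ of $L^1(\mathcal X)$ is named by test functions $g_j\in C(\mathcal X)$ with $\|g_j-g_{j'}\|_1\le2^{-j}$ for $j'\ge j$, and $g(x)$ means $\lim_jg_j(x)$. ``Almost everywhere'' means that outside some null $G_\delta$ set, all the values mentioned are defined and the assertion holds. Provably in $\RCA$, every element of $L^1(\mathcal X)$ is defined almost everywhere \cite[Lemma 2.1]{yu}. Inequalities involving $\liminf$ and $\limsup$ have their usual $\varepsilon$-readings, and do not assert that these quantities exist.

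We first reduce failures of Fatou's lemma on $\mathcal X$ to clopen subsets of $2^\omega$.

\begin{lemma}\label{sample}
$\RCA$ proves that from $\mathcal X$, $\nu$, and a rational $\gamma>0$ one can compute a map $\pi:2^\omega\to\mathcal X$, with a modulus of uniform continuity, such that $\int h\circ\pi\,d\mu\le(1+\gamma)\int h\,d\nu$ for every nonnegative $h\in C(\mathcal X)$.
\end{lemma}

\begin{proof}
Let $A_j$ be a finite $2^{-j-1}$-net. Dividing the functions $\max(0,2^{-j}-d(x,a))$, for $a\in A_j$, by their sum gives a partition of unity $(\varphi_{j,a})_{a\in A_j}$. For $\alpha=(a_0,\dots,a_{j-1})$ with $a_i\in A_i$, put $\varphi_\alpha=\prod_{i<j}\varphi_{i,a_i}$ and $\nu_\alpha=\int\varphi_\alpha\,d\nu$. Then $\nu_\emptyset=1$ and $\nu_\alpha=\sum_{a\in A_j}\nu_{\alpha a}$.

Starting with $P_\emptyset=2^\omega$, partition each $P_\alpha$ into clopen sets $P_{\alpha a}$, maintaining the requirement that $P_\alpha$ is empty or $\mu(P_\alpha)<(1+\gamma)\nu_\alpha$. The strict inequality leaves room to do this with dyadic measures. The requirement is $\Sigma^0_1$, so a suitable partition can be found by search, and $\Sigma^0_1$ induction shows that the recursion continues.

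Each $Y$ determines a sequence $(a_j)$ such that $Y\in P_\alpha$ for all its initial segments $\alpha$. For these $\alpha$ we have $\nu_\alpha>0$, so $\varphi_\alpha$ is nonzero somewhere, and $d(a_i,a_j)<2^{-i}+2^{-j}$. Let $\pi(Y)=\lim_ja_j$, so that $d(\pi(Y),a_j)\le2^{-j}$. Given $h$ and $\eta>0$, choose $j$ such that $h$ varies by at most $\eta$ over distances at most $2^{-j}$. Summing over $\alpha=(a_0,\dots,a_j)$,
\[
 \int h\circ\pi\,d\mu\le\eta+\sum_\alpha\mu(P_\alpha)h(a_j)\le\eta+(1+\gamma)\Bigl(\eta+\int h\,d\nu\Bigr).
\]
As $\eta$ is arbitrary, the lemma follows.
\end{proof}

\begin{proposition}\label{reduce}
$\RCA$ proves the following. Let $f_n$ and $g$ be nonnegative elements of $L^1(\mathcal X)$ with $\liminf_nf_n\ge g$ almost everywhere. Let $r,\eta>0$ be rationals such that $\int f_n\le r\int g-\eta$ for all $n$. Then some sequence of clopen sets of measure at most $r$ traps every element of $2^\omega$. This sequence can be computed uniformly from the data, including the exceptional null set.
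\end{proposition}

\begin{proof}
Let $(f_{n,j})_j$ and $(g_j)_j$ be the names, and let $N=\bigcap_iG_i$ be the exceptional set. Fix $\varepsilon=2^{-J}\le\eta/20$. Put $v=\max(g_J,0)+\varepsilon$, and let $L$ be an integer bound for $v$.

If $G_i$ is the union of the balls $B(a_j,r_j)$, let
\[
 b_{i,s}(x)=\max_{j\le s}\min\bigl(1,\,s\cdot\max(0,r_j-d(x,a_j))\bigr).
\]
Compute rationals $q_{i,s}$ within $\varepsilon/L$ of $\int b_{i,s}$, and let $i(s)$ be the least $i$ with $q_{i,s}\le2\varepsilon/L$. There is an $i_0$ with $\nu(G_{i_0})\le\varepsilon/L$, so $i(s)$ exists and is at most $i_0$. Put $b_s=L\,b_{i(s),s}$. Then $\int b_s\le3\varepsilon$. For $x\in N$, $\BS1$ shows that $b_s(x)=L$ for all large $s$. Now define
\begin{align*}
 w_s&=\sum_{n\le s}2^n\sum_{2n+J\le j<s}|f_{n,j+1}-f_{n,j}|,\\
 u_s&=|f_{s,2s+J}|+|g_{s+J}-g_J|+w_s+b_s+\varepsilon .
\end{align*}
We have $\int w_s\le4\varepsilon$ and $\int v\ge\int g$, and hence
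\[
 \int u_s\le\int f_s+10\varepsilon\le r\int v-\eta/2\le r'\int v,\qquad\text{where } r'=r-\eta/(2L).
\]

We claim that $\liminf_su_s(x)\ge v(x)$ for every $x$. This is clear if $x\in N$. It is also clear if some $w_s(x)$ exceeds $L$, since $w_s$ is nondecreasing in $s$. In the remaining case $|f_n(x)-f_{n,2n+J}(x)|\le2^{-n}L$ for all $n$, so
\[
 \liminf_su_s(x)\ge g(x)+|g(x)-g_J(x)|+\varepsilon\ge g_J(x)+\varepsilon .
\]
Since also $u_s\ge\varepsilon$, the claim follows.

Choose a rational $\gamma\in(0,1/2)$ with $(1+\gamma)r'+\gamma\le(1-2\gamma)r$. Apply Lemma~\ref{sample} to the probability measure $h\mapsto\int hv\,d\nu/\int v\,d\nu$. The functions $(u_s/v)\circ\pi$ have integral at most $(1+\gamma)r'$, and their lower limit is at least $1$ everywhere. Let $h_s$ be a nonnegative rational simple function uniformly within $\gamma$ of $(u_s/v)\circ\pi$. The clopen sets $\{Y:h_s(Y)>1-2\gamma\}$ trap every point, and they have measure at most $r$ by Markov's inequality.
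\end{proof}

\begin{theorem}\label{main}
$\RCA$ proves that for every rational $\delta$ with $0\le\delta<1$, the following are equivalent:
\begin{enumerate}
\item $\RAN+\ax{PHP}{\delta}$
\item ``Every $\Pi^0_2$ subset of $2^\omega$ of measure greater than $\delta$ is nonempty.''
\item ``If $f_n$ and $g$ are nonnegative elements of $L^1(\mathcal X)$ and $\liminf_nf_n\ge g$ almost everywhere, then $\liminf_n\int f_n\ge(1-\delta)\int g$.''
\item $\ax{DCT}{\delta}$, that is, ``If $f_n,f,g\in L^1(\mathcal X)$, $|f_n-f|\le g$, and $f_n\to f$ almost everywhere, then $\limsup_n\int|f_n-f|\le\delta\int g$.''
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{trap}, (2) is equivalent to the following statement:
\begin{itemize}
\item[$(*)$] If $r<1-\delta$, no sequence of clopen sets of measure at most $r$ traps every element of $2^\omega$.
\end{itemize}

To see that (1) implies $(*)$, suppose $(C_s)$ is a counterexample, and fix a rational $\varepsilon>0$ with $r+\varepsilon<1-\delta$. Let $b_k=\lceil2^k/\varepsilon^2\rceil$ and
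\[
 D_{k,s}=\bigl\{Z:\#\{i<b_k:Z_i\in C_s\}>(r+\varepsilon)b_k\bigr\}.
\]
The columns of $Z$ are independent, so by Chebyshev's inequality this is a clopen test. Let $Y$ be 2-random relative to it. For some $k$, there are infinitely many $s$ with $Y\notin D_{k,s}$; list them as $s_0<s_1<\cdots$. The sets $S_t=\{i<b_k:Y_i\in C_{s_t}\}$ have size at most $(r+\varepsilon)b_k$. They trap every $i<b_k$, because $(C_s)$ traps $Y_i$. By Proposition~\ref{inj}, this contradicts $\ax{PHP}{\delta}$.

Conversely, assume $(*)$. Applying it to $(U^X_{k,s})_s$, where $2^{-k}<1-\delta$, gives a 2-random relative to $X$. If $\ax{PHP}{\delta}$ fails, there are sets $S_s$ of size at most $a<(1-\delta)b$ that trap every $x<b$. Choose $\ell$ with $a\lceil2^\ell/b\rceil2^{-\ell}<1-\delta$. Let $C_s$ consist of those $Y$ for which $Y\rs\ell$, read as a binary number and reduced modulo $b$, lies in $S_s$. This sequence contradicts $(*)$.

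Next, suppose (3) fails. Then there are rationals $\eta>0$ and $0<r<1-\delta$ such that $\int f_n<r\int g-\eta$ for infinitely many $n$. This condition is $\Sigma^0_1$, so we can pass to a subsequence on which it holds. Proposition~\ref{reduce} then refutes $(*)$. Thus $(*)$ implies (3).

To obtain (4) from (3), apply the latter to the functions $g-|f_n-f|$. Finally, suppose $(C_s)$ is a counterexample to $(*)$. The functions $1-1_{C_s}$ are bounded by $1$, tend to $0$ everywhere, and have integrals at least $1-r>\delta$. So (4) implies $(*)$.
\end{proof}

When $\delta=0$, the equivalence of (1), (2), and (4) is the theorem of \cite{adr}. An injection from $b$ to $a$ yields one from $b^2$ to $a^2$, so for standard $\delta\in(0,1)$ every $\ax{PHP}{\delta}$ is equivalent to $\WPHP$, with set parameters. For these $\delta$, the implication from (2) to (1) is essentially in \cite[Section 3]{bcwwy}. The limiting case needs no pigeonhole principle.

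\begin{theorem}\label{fatou}
Over $\RCA$, $\RAN$ is equivalent to the statement ``If $(f_n)$ is a sequence of nonnegative elements of $L^1(\mathcal X)$ and $f_n\to\infty$ almost everywhere, then $\int f_n\to\infty$.''
\end{theorem}

\begin{proof}
If the statement fails, pass to a subsequence with $\int f_n\le R$ for some integer $R$. Apply Proposition~\ref{reduce} with $r=2^{-k}$, $\eta=1$, and $g$ the constant $2^k(R+1)$, uniformly in $k$. The result is a clopen test that no set passes, so $\RAN$ fails. Conversely, if no set is 2-random relative to $X$, the functions $f_s=\sum_{k\le s}2^k1_{U^X_{2k,s}}$ tend to infinity everywhere, while $\int f_s\le2$.
\end{proof}

\section{Axiomatizing the first-order consequences}
\label{ax:sec}

For standard $m$, define formulas $\Ext^X_m(\sigma,c)$ as follows. The formula $\Ext^X_0(\sigma,c)$ is always true, and $\Ext^X_{m+1}(\sigma,c)$ is
\[
 \forall n\;\exists\tau\supseteq\sigma\;\bigl(|\tau|\ge n\wedge \mathrm C^X(\tau)\ge|\tau|-c\wedge\Ext^X_m(\tau,c)\bigr).
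\]
These formulas remain true when $c$ is increased or $m$ is decreased. Let $(\mathsf{INC}^X_m)$ be $\exists c\;\Ext^X_m(\emptyset,c)$. We omit $X$ when it is empty, which gives the sentences of the introduction. By counting, $\IS$ proves $\ax{INC}{1}$.

In the next proposition, no induction is assumed for the set $Y$.

\begin{proposition}\label{expand}
Let $(M,X)$ satisfy $\IS$ relative to $X$, and let $c\in M$. Suppose that $Y\subseteq M$, and that for cofinally many $n\in M$ the string $Y\rs n$ is coded in $M$ and is $c$-incompressible relative to $X$. Then there is a model $(M,\mathcal S)$ of $\RCA+\RAN$ with $X\in\mathcal S$.
\end{proposition}

\begin{proof}
The sets that are $\Delta_1$-definable in $(M,X)$ form a model of $\RCA$. By Proposition~\ref{compress}, $Y$ passes every clopen test in that model.

We first show that $\IS$ holds relative to $X\oplus Y$, by formalizing the usual proof that 2-randoms are generalized low. Let $\varphi(x)$ be $\Sigma_1$ in $X$ and $Y$, with number parameters, and fix $b\in M$. All initial segments of $X$ and $Y$ are coded, so $\varphi(x)$ is equivalent to $\exists t\;\theta(x,X\rs t,Y\rs t)$ for a primitive recursive predicate $\theta$. In $(M,X)$, define simple functions
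\[
 N_s(Z)=\#\{x<b:\exists t\le s\;\theta(x,X\rs t,Z\rs t)\}.
\]
They are nondecreasing in $s$ and bounded by $b$. For every $k$ there is a $t_k$ such that $\int N_s-\int N_{t_k}\le2^{-k}$ for all $s$, since otherwise $\IS$ would yield an $s$ with $\int N_s>b$.

Let $t(k,s)$ be the least $t\le s$ with $\int N_s-\int N_t\le2^{-k}$, so that $t(k,s)\le t_k$. The sets $\{Z:N_s(Z)>N_{t(k,s)}(Z)\}$ form an $X$-computable clopen test. Since $Y$ passes it, there is a $k$ such that $N_s(Y)\le N_{t_k}(Y)$ for cofinally many $s$. So every $x<b$ satisfying $\varphi$ has a witness $t\le t_k$. Thus $\{x<b:\varphi(x)\}$ is coded in $M$, and induction for $\varphi$ follows.

For standard $i$, put $W_i=X\oplus Y_0\oplus\dots\oplus Y_{i-1}$. Let $\mathcal S$ consist of the sets that are $\Delta_1$-definable from some $W_i$. Then $(M,\mathcal S)$ is a model of $\RCA$. For each $i$, the sets
\[
 \bigl\{Z:Z_i\in U_{k,s}^{X\oplus Z_0\oplus\dots\oplus Z_{i-1}}\bigr\}
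\]
form an $X$-computable clopen test, as in van Lambalgen's theorem. Since $Y$ passes it, $Y_i$ is 2-random relative to $W_i$. Hence $\RAN$ holds.
\end{proof}

\begin{theorem}\label{axiom}
The theories $\RCA+\RAN$ and $\RCA+\{\forall X\,(\mathsf{INC}^X_m):m\in\omega\}$ prove the same $\Pi^1_1$ sentences. The first-order consequences of $\RCA+\RAN$ are axiomatized by $\IS+\{\ax{INC}{m}:m\in\omega\}$.
\end{theorem}

\begin{proof}
In $\RCA+\RAN$, given $X$, take $Y$ and $c$ as in Theorem~\ref{ns:thm}. By external induction on $m$, every initial segment $\sigma$ of $Y$ satisfies $\Ext^X_m(\sigma,c)$.

Conversely, suppose an arithmetic formula $\psi(X)$ fails in some structure $(M,X)$ satisfying $\IS$ relative to $X$ and every $(\mathsf{INC}^X_m)$. We may take $(M,X)$ to be countable and recursively saturated. By monotonicity and saturation, a single $c$ satisfies $\Ext^X_m(\emptyset,c)$ for all $m$.

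Call $\sigma$ \emph{extendible} if $\Ext^X_m(\sigma,c)$ holds for all standard $m$. By saturation again, for each $n\in M$ an extendible string has an extendible $c$-incompressible extension of length at least $n$. Iterating this along a cofinal $\omega$-sequence gives a set $Y$ as in Proposition~\ref{expand}. So $\psi(X)$ fails in a model of $\RCA+\RAN$. The same argument with $X$ empty proves the second claim.
\end{proof}

\section{Separating the axioms}
\label{sep:sec}

We now show that the scheme in Theorem~\ref{axiom} cannot be replaced by axioms of bounded complexity. The plan is to start with a model in which no long string is random, and then to adjoin random strings that depend on one another in a controlled way.

Fix a nonstandard element $a$ of a model $N$ of Peano arithmetic. From now on, $M$ is the set of elements of $N$ that are $\Sigma_2$-definable from $a$. It is a countable $\Sigma_2$-elementary substructure of $N$ \cite[Chapter 10]{kaye}, and so it satisfies $\IS$. If $e$ codes a bounded formula $\theta$, let $F(e,s)$ be the first coordinate of the least pair $\langle x,y\rangle\le s$ with $\forall z\le s\;\theta(x,y,z,a)$. In all other cases let $F(e,s)=0$. Then $F$ is primitive recursive in the parameter $a$, and
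\begin{equation}\label{limit}
 \text{every element of $M$ equals $\lim\nolimits_sF(e,s)$ for some standard $e$.}
\end{equation}
Indeed, for the appropriate $e$ the equality holds in $N$, and it is a $\Sigma_2$ statement.

We will use the following standard fact. If $K$ is a cofinal $\Delta_0$-elementary extension of a model $M'$ of $\IS$, then the extension is $\Sigma_2$-elementary and $K$ satisfies $\IS$. To see this, note that by collection and cofinality, $\Pi_2$ statements pass from $M'$ to $K$. This gives $\Sigma_2$-elementarity and $\Delta_0$ induction in $K$. For each bounded $\theta$ and each $b\in M'$, there is a $t\in M'$ with $\forall\bar x<b\,(\exists y\,\theta\to\exists y<t\,\theta)$. This also passes to $K$, and it reduces $\Sigma_1$ induction there to $\Delta_0$ induction.

The \emph{density} of a set $B$ of strings of length $\ell$ is $2^{-\ell}\#B$.

\begin{lemma}\label{small}
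For each $c\in M$ there is a $d\in M$ with the following property. Suppose $B\in M$ is a set of strings of density at most $2^{-d}$, and $K$ is a cofinal $\Delta_0$-elementary extension of $M$. Then in $K$, no string $\sigma$ with a prefix in $B$ satisfies $\Ext_1(\sigma,c)$.
\end{lemma}

\begin{proof}
In $M$, let $C_{k,s}$ be the union of those $F(e,s)$, for $e<a$, that code clopen sets of measure at most $2^{-k-a}$. This is a computable clopen test. Take $k$ as in Proposition~\ref{compress}, and let $d=k+a$. By \eqref{limit}, the clopen set given by $B$ is contained in $C_{k,s}$ for all large $s$. So for some $n_0\in M$, no $c$-incompressible string of length at least $n_0$ has a prefix in $B$. This is a $\Pi_2$ statement, and hence it holds in $K$.
\end{proof}

For $x,y\in M$, write $x\ll y$ if $jx<y$ for every standard $j$. A \emph{variable} on a nonempty $M$-finite set $E$ is an $M$-finite function $V$ from $E$ to the strings of some fixed length $|V|$. Write $VW$ for pointwise concatenation. The \emph{defect} $\df(V)$ is the least $e\in M$ such that every fiber of $V$ has at most $2^{e-|V|}\#E$ elements. Three properties are immediate.
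\begin{itemize}
\item[(D1)] Restricting to a subset of size at least $2^{-j}\#E$ raises defects by at most $j$.
\item[(D2)] $\df(VW)=\df(WV)\le\df(V)+|W|$.
\item[(D3)] If $E$ is replaced by $E\times\{0,1\}^n$ and $U$ is the new coordinate, then every old variable $V$ keeps its defect, and $\df(VU)=\df(V)$.
\end{itemize}

A \emph{condition} $p$ consists of:
\begin{itemize}
\item a nonempty $M$-finite set $E_p$ of tuples of a fixed standard length;
\item a list, of standard length, of variables on $E_p$ called \emph{sources}, each carrying a \emph{tag} in $\omega\cup\{\infty\}$;
\item a list, of standard length, of variables $\tau$ on $E_p$ with $|\tau|$ nonstandard, called \emph{secrets};
\item a relation between the entries of the two lists, read ``$\tau$ is \emph{hidden} from $\rho$.''
\end{itemize}
We require that
\begin{itemize}
\item[(C1)] $\df(\rho)$ is standard for every source $\rho$;
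\item[(C2)] $\df(\tau\rho)\ll|\tau|$ whenever $\tau$ is hidden from $\rho$.
\end{itemize}
So each source is nearly uniformly distributed, and it carries little information about the secrets hidden from it. Nothing is required of the joint distribution of two sources.

Say that $q$ \emph{extends} $p$, written $q\le p$, if the following hold.
\begin{itemize}
\item Projection to an initial block of coordinates maps $E_q$ into $E_p$. We use it to regard functions on $E_p$ as functions on $E_q$.
\item The lists of $q$ begin with those of $p$, with the same tags, and the hiding relation of $q$ contains that of $p$.
\item Every new source $\rho'$ of $q$ has a \emph{parent}. This is a source $\rho$ of $p$ with a greater tag, such that each secret hidden from $\rho$ in $p$ is hidden from $\rho'$ in $q$.
\end{itemize}
Here we adopt the conventions $\infty>\infty$ and $\infty-1=\infty$. A parent of a parent is a parent, so $\le$ is transitive. By (D1), replacing $E_p$ by an $M$-finite subset of at least half its size always gives an extension; we call this \emph{shrinking}. For $m\le\infty$, let $\mathbf 1_m$ be the condition with only the empty tuple, no secrets, and a single source, of length $0$ and tag $m$.

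A filter $G$ of conditions is \emph{generic} if it meets every dense set definable with parameters in $(M,\omega)$. There are only countably many such sets, so every condition belongs to a generic filter. A \emph{name} of $p$ is an $M$-finite function on $E_p$. Let $K_G$ consist of the names of members of $G$, with pointwise operations, where two names are identified if they agree on $E_p$ for some $p\in G$. For bounded $\theta$ we have
\begin{equation}\label{los}
 K_G\models\theta(\bar f)\iff\text{for some $p\in G$, }\;M\models\forall x\in E_p\;\theta(\bar f(x)).
\end{equation}
This is proved by induction on $\theta$, using shrinking for negations and least witnesses for bounded quantifiers. Thus, via constant functions, $K_G$ is a cofinal $\Delta_0$-elementary extension of $M$, and so it satisfies $\IS$. The right-to-left direction of \eqref{los} extends to $\Pi_2$ formulas, because $\bar f$ belongs in $K_G$ to the $M$-finite set $\bar f(E_p)$.

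\begin{proposition}\label{positive}
Let $G$ be generic. If $m\in\omega$ and $\mathbf 1_m\in G$, then $K_G$ satisfies $\ax{INC}{m+1}$. If $\mathbf 1_\infty\in G$, then $K_G$ is the first-order part of a model of $\RCA+\RAN$.
\end{proposition}

\begin{proof}
Fix a nonstandard $c\in M$. Let $\rho$ be a source of a member of $G$, and let $n\ge|\rho|$ be in $M$. The strings of length $|\rho|$ that have no $c$-incompressible extension of length $n$ form an $M$-finite set of density at most $2^{-c}$. By (C1), any condition containing $\rho$ can be shrunk so that $\rho$ avoids this set. Hence in $K_G$ the string $\rho$ satisfies $\Ext_1(\rho,c)$. Taking $n=|\rho|$ shows that it is itself $c$-incompressible.

Suppose $\rho$ has tag $t>0$. By (D3), any condition containing $\rho$ can be extended by a new coordinate $U$ of any length and a new source $\rho U$. We give it the tag $t-1$, and hide from it the secrets that are hidden from $\rho$. By genericity, $\rho$ has arbitrarily long extensions in $K_G$ that are sources with tag $t-1$.

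By induction on finite $t$, a source with tag $t$ therefore satisfies $\Ext_{t+1}(\rho,c)$. If $\mathbf 1_\infty\in G$, we obtain a chain of sources with tag $\infty$ whose lengths are cofinal, and Proposition~\ref{expand} applies to its union.
\end{proof}

The next lemma lets us impose a constraint of very small probability without making any source less random.

\begin{lemma}\label{hash}
Let $p$ be a condition, and let $f$ and $g$ be variables on $E_p$, with $|g|=d$. Suppose that for each source $\rho$ there is a secret $\tau$ hidden from $\rho$ such that $d\ll|\tau|$ and $\tau$ is pointwise a prefix of $f$. Then there are $q\le p$ and an $M$-finite function $h:\{0,1\}^{|f|}\to\{0,1\}^d$ such that $g=h\circ f$ on $E_q$.
\end{lemma}

\begin{proof}
Write $E=E_p$. Let $\mathcal V$ consist of all sources $\rho$, together with all variables $\tau'\rho$ where $\tau'$ is hidden from $\rho$ and $|\tau'|$ is at most a standard multiple of $d$. Its size $L$ is standard. For $V\in\mathcal V$, let $\beta_V=2^{\df(V)-|V|}\#E$, which bounds the size of the fibers of $V$.

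Let $V\in\mathcal V$ be $\rho$ or $\tau'\rho$, and take $\tau$ as in the hypothesis for $\rho$. Each of $\df(\tau\rho)$, $d$, and $|V|-|\rho|$ is $\ll|\tau|$. A set on which both $f$ and $V$ are constant lies in a fiber of $\tau\rho$, so its size is at most
\begin{equation}\label{fiber}
 2^{\df(\tau\rho)-|\tau|-|\rho|}\#E\le2^{-d-|V|}\#E\le2^{-d}\beta_V.
\end{equation}

Working in $M$, choose $h$ uniformly at random, and let $E_h=\{x\in E:h(f(x))=g(x)\}$. Each $x$ lies in $E_h$ with probability $2^{-d}$, and the events $x\in E_h$ and $x'\in E_h$ are independent when $f(x)\ne f(x')$. By \eqref{fiber}, conditional on $x\in E_h$, the expected size of
\[
 \{x'\in E_h:V(x')=V(x)\}
\]
is at most $2\cdot2^{-d}\beta_V$. Let $E'$ be the set of $x\in E_h$ for which this size is at most $4L\,2^{-d}\beta_V$ for every $V\in\mathcal V$. By Markov's inequality and a union bound, each $x\in E$ lies in $E'$ with probability at least $2^{-d-1}$. Fix an $h$ for which $\#E'\ge2^{-d-1}\#E$, and let $q$ be the restriction of $p$ to $E'$.

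On $E'$, the fibers of each $V\in\mathcal V$ have size at most $8L\,2^{\df(V)-|V|}\#E'$, where the defect is the original one. So the defect of $V$ has grown by only a standard amount. This gives (C1), and it gives (C2) for the pairs in $\mathcal V$. Every other hidden pair $\tau',\rho$ has $d\ll|\tau'|$, and by (D1) the defect of $\tau'\rho$ has grown by at most $d+1$. Hence $q$ is a condition.
\end{proof}

\begin{proposition}\label{negative}
If $G$ is generic, $m\in\omega$, and $\mathbf 1_m\in G$, then $\ax{INC}{m+2}$ fails in $K_G$.
\end{proposition}

\begin{proof}
Suppose $\Ext_{m+2}(\emptyset,c)$ holds in $K_G$. By cofinality we may assume $c\in M$. Take $d$ as in Lemma~\ref{small}. Starting with $p_0=\mathbf 1_m$, $\sigma_0=\emptyset$, and $n_0=0$, we choose the following for $j=1,\dots,m+1$:
\begin{itemize}
\item a nonstandard $n_j\in M$ with $n_j\ge n_{j-1}$ and $d\ll n_j$;
\item a string $\sigma_j\supseteq\sigma_{j-1}$ in $K_G$ with $|\sigma_j|\ge n_j+d$ and $\Ext_{m+2-j}(\sigma_j,c)$;
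\item a condition $p_j\le p_{j-1}$ in $G$, with a secret $f_j$ that names $\sigma_j\rs n_j$ and is hidden from all the sources of $p_{j-1}$.
\end{itemize}

At step $j$, take $n_j$ so large that also $|\rho|\ll n_j$ for every source $\rho$ of $p_{j-1}$. The string $\sigma_j$ exists by $\Ext_{m+3-j}(\sigma_{j-1},c)$. Let $f_j$ be a variable of length $n_j$ naming $\sigma_j\rs n_j$, defined on some $p\le p_{j-1}$ in $G$.

Given $q\le p$, let $B$ be the set of values of $f_j$ whose fibers in $E_q$ have more than $2^{d-n_j}\#E_q$ elements. It has density at most $2^{-d}$. We can shrink $q$ so that $f_j$ takes values either only in $B$ or only outside $B$. In the second case $\df(f_j)\le d+1$, so by (D2) we can add $f_j$ as a secret hidden from all the sources of $p_{j-1}$. By genericity, $G$ contains a condition of one of these two kinds. Since $\Ext_1(\sigma_j,c)$ holds, Lemma~\ref{small} excludes the first kind. This gives $p_j$.

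We claim that a source of $p_j$ from which none of $f_1,\dots,f_j$ is hidden has tag at most $m-j$. This is clear for $j=0$. For $j>0$, such a source does not belong to $p_{j-1}$, since $f_j$ is not hidden from it. So it has a parent in $p_{j-1}$, and in $p_{j-1}$ none of $f_1,\dots,f_{j-1}$ is hidden from that parent. The parent has tag at most $m-j+1$, and the claim follows.

Tags are nonnegative, so every source of $p_{m+1}$ has some $f_j$ hidden from it. By the requirement on parents, the same is true in every extension of $p_{m+1}$. Let $f=f_{m+1}$, and let $g$ name the next $d$ bits of $\sigma_{m+1}$. Take $p\le p_{m+1}$ in $G$ on which $g$ is a variable and each $f_j$ is pointwise a prefix of $f$. Lemma~\ref{hash} applies to every extension of $p$. So by genericity there is an $h\in M$ such that $g=h(f)$ in $K_G$. Then $\sigma_{m+1}$ has a prefix in the $M$-finite set $\{u\,h(u):|u|=n_{m+1}\}$, which has density $2^{-d}$. This contradicts Lemma~\ref{small}.
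\end{proof}

It remains to show that sentences of low complexity cannot distinguish a large tag from $\infty$. Consider formulas consisting of a bounded matrix preceded by a string of existential quantifiers and negations, with names of $p$ as parameters. Define forcing by recursion on this prefix:
\begin{itemize}
\item $p$ forces the matrix $\theta(\bar f)$ if $M\models\forall x\in E_p\;\theta(\bar f(x))$;
\item $p$ forces $\exists y\,\varphi(y)$ if it forces $\varphi(g)$ for some name $g$ of $p$;
\item $p$ forces $\neg\varphi$ if no extension of $p$ forces $\varphi$.
\end{itemize}
Forcing is preserved by extension, and for each fixed formula it is definable in $(M,\omega)$. The usual induction, starting from \eqref{los}, shows that $K_G\models\varphi$ if and only if some member of $G$ forces $\varphi$.

Write $p\sim_np'$ if $p$ and $p'$ differ only in their tags, and corresponding tags $t,t'$ satisfy $\min(t,n)=\min(t',n)$.

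\begin{lemma}\label{retag}
If $p\sim_np'$ and the prefix of $\varphi$ has at most $n$ negations, then $p$ forces $\varphi$ if and only if $p'$ does.
\end{lemma}

\begin{proof}
Use induction on the prefix. Only the clause for negation involves tags. By symmetry, it suffices to show that if $p\sim_{n+1}p'$ and $q\le p$, then there is a $q'\le p'$ with $q\sim_nq'$.

Obtain $q'$ from $q$ by giving the old sources their tags in $p'$, and replacing the tag $t$ of each new source by $\min(t,n)$. Then $q\sim_nq'$. If the parent of a new source has tag at most $n$ in $p$, it has the same tag in $p'$. Otherwise its tag in $p'$ exceeds $n$. In both cases it is still a parent, so $q'\le p'$.
\end{proof}

\begin{theorem}\label{separate}
For every $m\in\omega$ there is a model of $\IS+\ax{INC}{m+1}+\neg\ax{INC}{m+2}$ that satisfies every first-order $\Pi_m$ sentence provable in $\RCA+\RAN$.
\end{theorem}

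\begin{proof}
Take $K_G$, where $G$ is generic and contains $\mathbf 1_m$. In view of Propositions~\ref{positive} and~\ref{negative}, we need only consider a provable $\Pi_m$ sentence, and we may assume $m\ge1$. Write it as $\neg\varphi$, with $m$ negations in the whole prefix. By Proposition~\ref{positive}, it holds in $K_H$ for every generic $H$ containing $\mathbf 1_\infty$. So no extension of $\mathbf 1_\infty$ forces $\varphi$, which means that $\mathbf 1_\infty$ forces $\neg\varphi$. Since $\mathbf 1_m\sim_m\mathbf 1_\infty$, Lemma~\ref{retag} shows that $\mathbf 1_m$ forces it too.
\end{proof}

\begin{corollary}
For no $m$ are the first-order consequences of $\RCA+\RAN$ axiomatized by a set of $\Pi_m$ sentences. In particular, they are not finitely axiomatizable.
\end{corollary}

\section{2-randomness and the generalized pigeonhole principle}
\label{gphp:sec}

We keep the model $M$ of the last section. The same forcing shows that $\RAN$ is compatible with an extreme failure of the pigeonhole principle.

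\begin{theorem}\label{nogphp}
There is a model of $\RCA+\RAN$ in which, for every $b$ and every nonstandard $a'$, there is an injection from $b$ to $a'$ that is $\Sigma_2$-definable with number parameters. In particular, $\RCA+\RAN$ proves neither $\GPHP$ nor $\exists\delta<1\;\ax{DCT}{\delta}$.
\end{theorem}

\begin{proof}
Let $G$ be generic and contain $\mathbf 1_\infty$. By Proposition~\ref{positive}, it suffices to find the injections in $K_G$. Choose $d\in M$ with $b\le2^d$. By (D3), any condition can be extended by a new coordinate $U$ with $d+1\ll|U|$, added as a secret hidden from all sources. So $G$ contains such a condition. In each of its extensions, $U$ is still hidden from all sources.

By Lemma~\ref{hash} and genericity, every string of length $d$ in $K_G$ has the form $h(U)$ with $h\in M$. By \eqref{limit} and $\Sigma_2$-elementarity, $h=\lim_sF(e,s)$ holds in $K_G$ for some standard $e$. In $K_G$, let $S_s$ be the set of values $F(e,s)(U)$, for those $e<a'$ such that $F(e,s)$ codes a function defined at $U$. These sets have size at most $a'$, and they trap every string of length $d$. Now apply Proposition~\ref{inj} in $K_G$ with its $\Delta_1$-definable sets.

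For the last claim, note that by Theorem~\ref{main}, $\ax{DCT}{\delta}$ implies $\ax{PHP}{\delta}$, and hence $\GPHP$.
\end{proof}

For the other direction we destroy injections one at a time by ultrapowers, as in \cite[Section 5]{bcwwy} and \cite{wang}. The additional point is to do so at widely separated scales.

\begin{theorem}\label{noinc}
$\IS+\GPHP$ does not prove $\ax{INC}{2}$.
\end{theorem}

\begin{proof}
Choose a cofinal sequence $(a_i)_{i\in\omega}$ of nonstandard elements of $M$ such that, with $b_i=a_i^{a_i}$, we have $a_{i+1}\ge2^{2^{b_i}}$. We build a chain $M=M_0\subseteq M_1\subseteq\cdots$ of countable cofinal $\Delta_0$-elementary extensions, with union $K$.

At step $k$ we are given an index $l$ and a $\Delta_1$-definable sequence $(S_s)$ in $M_k$ of sets of size at most $a_l$. Enumerate the elements $s$ of $M_k$, and the $M_k$-finite functions from $b_l$ to $a_l$. Starting with $[0,b_l)$, alternately remove the next $S_s$ and pass to a largest subset on which the next function is constant. After $j$ moves at least $a_l^{a_l-j}$ elements remain. So these sets generate an ultrafilter on the $M_k$-finite subsets of $b_l$. Let $M_{k+1}$ be the ultrapower formed from $M_k$-finite functions, and let $y<b_l$ be the class of the identity. Then every element of $M_{k+1}$ has the form $f(y)$ with $f\in M_k$, there are no new elements below $a_l$, and $y\notin S_s$ for every $s\in M_k$. By cofinality, $(S_s)$ does not trap $y$ in $K$.

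It is a $\Pi_2$ statement that a given $\Sigma_1$ formula defines a total sequence of sets of size at most $a_l$. If it holds in $K$, it therefore holds in every $M_k$ containing the parameters. By bookkeeping, we can arrange to treat every such sequence in $K$, for every $l$. Proposition~\ref{inj} then shows that $K$ has no $\Sigma_2$ injection from $b_l$ to $a_l$. So $K$ satisfies $\IS+\GPHP$.

We show by induction on $k$ that, for all standard $i$ and $j$, each string $z\in M_k$ of length $b_i^j$ belongs to a set $B\in M$ of strings of that length with $\#B\le b_i^k$. For $k=0$, take $B=\{z\}$. Now let $z=f(y)\in M_{k+1}$, and let $l$ be the index used at step $k$. If $i<l$, the code of $z$ is below $a_l$, so $z\in M_k$. If $i\ge l$, we may take $f$ to be a table of $b_i$ strings of length $b_i^j$, that is, a single string of length $b_i^{j+1}$. By the inductive hypothesis, $f$ lies in a set $B'\in M$ of size at most $b_i^k$. The entries of the tables in $B'$ form the required set $B$.

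Finally, given $c\in M$, take $d$ as in Lemma~\ref{small}, and choose $i$ with $b_i\ge2d$. Every string of length $b_i$ in $K$ belongs to a set in $M$ of density at most $b_i^k2^{-b_i}\le2^{-d}$, for some standard $k$. So no string of length at least $b_i$ satisfies $\Ext_1(\sigma,c)$, and $\Ext_2(\emptyset,c)$ fails. Since $M$ is cofinal in $K$, $\ax{INC}{2}$ fails in $K$.
\end{proof}

Thus $\GPHP$ and the first-order theory of $\RAN$ are incomparable over $\IS$. The diagram below collects the results. Each vertical arrow from the top row points to an axiomatization, over $\IS$, of the first-order consequences of the principle above it. The first of these comes from \cite{adr,cs}, the second from Theorem~\ref{main} and \cite{bcwwy}, and the third from Theorem~\ref{axiom}. None of the arrows can be reversed.

\begin{center}
\begin{tikzpicture}[->,semithick]
 \node (a) at (0,1.3) {$\DCT$};
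 \node (b) at (2.3,1.3) {$\ax{DCT}{1/2}$};
 \node (c) at (5,1.3) {$\RAN$};
 \node (d) at (0,0) {$\BS2$};
 \node (e) at (2.3,0) {$\WPHP$};
 \node (f) at (5,0) {$\{\ax{INC}{m}\}_{m\in\omega}$};
 \node (g) at (7.1,0) {$\cdots$};
 \node (h) at (8.6,0) {$\ax{INC}{3}$};
 \node (i) at (10.4,0) {$\ax{INC}{2}$};
 \node (j) at (2.3,-1.3) {$\GPHP$};
 \draw (a) -- (b); \draw (b) -- (c);
 \draw (a) -- (d); \draw (b) -- (e); \draw (c) -- (f);
 \draw (d) -- (e); \draw (e) -- (f); \draw (f) -- (g);
 \draw (g) -- (h); \draw (h) -- (i); \draw (e) -- (j);
\end{tikzpicture}
\end{center}

\end{document}
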